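\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Vir}{Vir}

\begin{document}
\title[Completeness of the $\W$-constraints]{Completeness of the $\W$-constraints for semi-simple Frobenius manifolds}
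\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all linear differential equations of finite order satisfied by the total descendant potential of an irreducible semi-simple Frobenius manifold. If the reflection vectors form a root system of type $ADE$, the potential is a highest weight vector for the corresponding $\W$-algebra, and the $\W$-constraints generate its annihilator. In every other case the annihilator is generated by the Virasoro constraints. The monodromy group may be finite or infinite, the intersection form may be degenerate, and the operators are not assumed to be modes of local fields. The result covers all isolated hypersurface singularities, all irreducible finite Coxeter groups, and the Fano manifolds with semi-simple quantum cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The Witten--Kontsevich $\tau$-function $\D_{\rm pt}$ records the intersection numbers of $\psi$-classes on the moduli spaces of stable curves. It solves the KdV hierarchy \cite{W}, \cite{Ko} and satisfies the Virasoro constraints \cite{KS}. Starting from $\D_{\rm pt}$, A.~Givental \cite{G1} defined a total descendant potential $\D$ for every semi-simple Frobenius manifold and proved Virasoro constraints for it. By C.~Teleman's theorem \cite{Te}, for a semi-simple quantum cohomology $\D$ is the generating function of the Gromov--Witten invariants.

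Sometimes there are more constraints. For the singularity $A_N$, the potential is a highest weight vector for $\W_{N+1}$. This follows from \cite{AM} and \cite{G2}, and was proved by means of periods by B.~Bakalov and T.~Milanov \cite{BM1}. They later extended the theorem to all simple singularities \cite{BM2}, and S.-Q.~Liu, D.~Yang and Y.~Zhang \cite{LYZ} showed that these constraints have a unique solution. It is asked in \cite{BM1} whether the potential of a general semi-simple Frobenius manifold is a highest weight vector for an algebra larger than the Virasoro algebra. For non-simple singularities the question is raised again in \cite{BM2}, where a modification of the $\W$-algebra is allowed.

In this article we answer these questions for operators of finite order by computing the whole annihilator of $\D$. For $A_N$ this turns the main theorem of \cite{BM1} into an equivalence: an operator annihilates $\D$ if and only if it is a combination of the $\W$-constraints.

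\subsection{Formulation of the main result}\label{form}
Let $\T$ be a Frobenius manifold of dimension $N$ with Euler field $E$ and diagonalizable grading operator $\theta$. Fix a point $t$ at which the eigenvalues $u_1,\dots,u_N$ of $E\bullet$ are distinct. Put $H=T_t\T$, and choose a basis with $\theta v_i=\theta_iv_i$ and dual basis $v^i$. The space $H((z^{-1}))$ has the symplectic form $\Omega(y,y')={\rm res}_{z=0}(y(-z),y'(z))dz$ and Darboux coordinates given by
\[
y=\sum_{k\geq0}q_k^iv_iz^k+\sum_{k\geq0}p_{k,i}v^i(-z)^{-k-1}.
\]
The potential $\D$ is a formal function of the $q_k^i$ and the genus parameter $\eps$. An \emph{operator of order at most $d$} is a possibly infinite sum
\[
P=\sum_{|\mathbf i|+|\mathbf j|\leq d}c_{\mathbf i\mathbf j}\,(q/\eps)^{\mathbf i}(\eps\pa_q)^{\mathbf j},\qquad c_{\mathbf i\mathbf j}\in\C .
\]
Thus the order counts both variables and derivatives. We give $q_k^i$ the \emph{weight} $k+\frac12-\theta_i$, and $\pa/\pa q_k^i$ the opposite weight. The Virasoro operators $L_n$ $(n\geq-1)$ are homogeneous of order 2.

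It suffices to consider homogeneous operators. Indeed, $P$ acts on all formal series when only finitely many $\mathbf j$ occur for each $\mathbf i$. In that case finitely many weights contribute to each Taylor coefficient of $P\D$. Commuting repeatedly with $L_0$, we see that $P\D=0$ if and only if every homogeneous component of $P$ annihilates $\D$. Similarly, the dilaton equation reduces coefficients in $\C[\eps^{\pm1}]$ to constant ones.

A \emph{period} is a sequence of multivalued $H$-valued functions $I^{(k)}(\gl)$, $k\in\Z$, on $\C\setminus\{u_1,\dots,u_N\}$ such that
\begin{equation}\label{ode}
\pa_\gl I^{(k)}=I^{(k+1)},\qquad(\gl-E\bullet)I^{(k+1)}=(\theta-k-\tfrac12)I^{(k)}.
\end{equation}
The periods form an $N$-dimensional space $\h$ with the symmetric form $(\alpha|\alpha')=(I^{(0)}_\alpha,(\gl-E\bullet)I^{(0)}_{\alpha'})$. The monodromy along a simple loop around $u_i$ is a reflection $s_\beta(\alpha)=\alpha-(\alpha|\beta)\beta$ with $(\beta|\beta)=2$ (see \cite{D}). Let $\RR$ be the set of all such \emph{reflection vectors} $\beta$, and let $G$ be the monodromy group. We call $\T$ \emph{irreducible} if $\RR$ is not a union of two non-empty orthogonal subsets.

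If $G$ is finite, the form on $\h$ is non-degenerate. The periods then define a twisted representation $a\mapsto Y(a,\gl)$ of the Heisenberg vertex algebra $\F=\F(\h)$ on the Fock space (Section \ref{prop}). Put
\[
\F^\beta=\Vir_\beta\otimes\F(\beta^\perp),\qquad \W=\bigcap_{\beta\in\RR}\F^\beta,
\]
where $\Vir_\beta$ is the Virasoro subalgebra of $\F(\C\beta)$. The algebra $\F^\beta$ is the kernel of the screening operator ${e^\beta}_{(0)}$. When $\RR$ is a root system of type $ADE$, the algebra $\W$ is freely generated by elements $w_1,\dots,w_N$ whose terms of top degree are basic invariants of $G$, of degrees $d_1,\dots,d_N$ (see \cite{FF}, \cite{FKRW}, and \cite[Theorem 2.2]{LYZ}). In this case we put
\[
W_{j,n}=\Res\gl^nY(w_j,\gl),\qquad 1\leq j\leq N,\quad n\geq0 .
\]
In all other cases $j$ takes only the value 1, and we put $d_1=2$ and $W_{1,n}=L_{n-1}$.

\begin{theorem}\label{t1}
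Let $\T$ be an irreducible semi-simple Frobenius manifold.
\begin{enumerate}
\item[a)] We have $W_{j,n}\D=0$ for all $j$ and all $n\geq0$.
\item[b)] A homogeneous operator $P$ of order at most $d$ annihilates $\D$ if and only if
\[
P=\sum_j\sum_{n\geq0}C_{j,n}W_{j,n},
\]
where $C_{j,n}$ is homogeneous of order at most $d-d_j$ and each monomial occurs in only finitely many terms of the sum.
\end{enumerate}
\end{theorem}

Part a) is Givental's theorem in the Virasoro case, and it is the theorem of \cite{BM1}, \cite{BM2} for simple singularities. Here it is proved for every $\T$ with reflection vectors of type $ADE$, whether or not the monodromy at infinity is a Coxeter element. The main point is b).

\subsection{Singularities, Coxeter groups and Fano manifolds}
For an isolated hypersurface singularity, $\RR$ is the set of vanishing cycles. It is irreducible, and it is a finite root system exactly when the singularity is simple \cite{AGV}, \cite{G2}. For the orbit space of a finite Coxeter group, $G$ is that group \cite{D}. Fano manifolds are discussed in Section \ref{fano}.

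\begin{corollary}\label{c1}
For a simple singularity the $\W$-constraints generate the annihilator of $\D$, in the sense of Theorem \ref{t1}. The Virasoro constraints generate it in each of the following cases:
\begin{enumerate}
\item[a)] a non-simple isolated hypersurface singularity, with any primitive form;
\item[b)] the orbit space of an irreducible Coxeter group that is not of type $ADE$;
\item[c)] the quantum cohomology of a Fano manifold of positive dimension, provided that it converges and is semi-simple near some point.
\end{enumerate}
\end{corollary}

\subsection{Final remark}
Part b) has no analogue in genus 0. All the Hamiltonians $\Omega(z^{2k-1}y,y)$, $k\geq1$, vanish on Givental's Lagrangian cone, but they are not combinations of the Virasoro Hamiltonians. We exclude such non-local relations by means of the KdV structure of $\D_{\rm pt}$. We do not treat reducible $\T$, non-linear equations, or operators of unbounded order.

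The proof of a) follows the strategy of \cite{BM2}. The filtration by diagonals in Section \ref{s3} is adapted from the functional realizations of B.~Feigin and A.~Stoyanovsky \cite{FS}. Lemma \ref{inv} is a version for differential polynomials of a dichotomy of P.~Deligne \cite[4.4]{De}, and Proposition \ref{nonADE} uses screening integrals of Dotsenko--Fateev type.

\section{The total descendant potential and the periods}

\subsection{Givental's formula}\label{giv}
Put $\Lambda=z^2\pa_z+(\frac12-\theta)z+E\bullet$. We recall from \cite[Sections 6--8]{G1} the isometry $\Psi:\C^N\to H$ and the symplectic series $S=1+O(z^{-1})$ and $R=1+O(z)$. They satisfy
\begin{equation}\label{SR}
S^{-1}\Lambda S=\Lambda_0,\qquad R^{-1}\Psi^{-1}\Lambda\Psi R=z^2\pa_z+\tfrac z2+{\rm diag}(u_i).
\end{equation}
Here $z^{-1}\Lambda_0$ is the sum of the weight operator $z\pa_z+\frac12-\theta$ and a nilpotent operator commuting with it. Up to a constant factor,
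\[
\D=\widehat S^{-1}\A,\qquad\A=\widehat\Psi\widehat RZ,
\]
where $Z$ is a product of $N$ rescaled copies of $\D_{\rm pt}$.

The \emph{symbol} of an operator is its part of top order, with $q/\eps$ and $\eps\pa_q$ replaced by $q$ and $p$. The symbol of $L_{n-1}$ is proportional to $B(\Lambda_0^ny,y)$, where $B(y,y')=\Omega(y,z^{-1}y')$. If $P$ is homogeneous with symbol $K$, then $\widehat SP\widehat S^{-1}$ is an operator of the same order with symbol $K\circ S^{-1}$. It annihilates $\A$ if and only if $P\D=0$.

Let $t_k$ be the dilaton-shifted variables. Assign the \emph{height} 4 to $\eps$, the height 3 to $t_0$ and $t_1$, and the height 0 to $t_k$ for $k\geq2$. Let $\mathcal K$ be the completion of $\C[\eps^{\pm1},t_0,t_1,\dots]$ with respect to height. By the dimension constraint, $\log Z$ has finitely many terms of each height, and all these heights are positive. Hence $Z\in\mathcal K$.

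The operator $\widehat R$ is the composition of $e^{\eps^2\mathsf V/2}$, where $\mathsf V$ has order 2 and constant coefficients, with the substitution $q\mapsto R^{-1}q$. Neither step lowers height. So $\widehat\Psi\widehat R$ preserves the height filtration, and $\A\in\mathcal K$. An operator of order $d$ lowers height by at most $4d$.

A \emph{collection} is a sequence $\mathbf F=(F_k)_{k\geq0}$ with $F_k\in\Sym^kH[z^{\pm1}]$. Operators of order at most $d$ are the same as linear functionals of $(F_0,\dots,F_d)$, and the symbol is the functional of $F_d$. A \emph{finite functional} $v$ is a finite linear combination of the coefficients of monomials in $\eps$ and the $t_k$. It defines a collection by $P\mapsto v(P\A)$. We call these the \emph{collections of $\A$}, and we use the same term for $Z$ and $\D_{\rm pt}$.

\subsection{The period map}
For $y=\sum y_kz^k\in H[z^{\pm1}]$ and $\alpha\in\h$ put
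\begin{equation}\label{ya}
y_\alpha(\gl)=\sum_k(I^{(-k)}_\alpha(\gl),y_k).
\end{equation}
By \eqref{ode}, this map turns $\Lambda$ and $z^{-1}$ into $\gl$ and $\pa_\gl$. Fix paths to the $u_i$ whose simple loops generate the fundamental group, and let $\beta_i$ be the corresponding reflection vectors. A period orthogonal to $\beta_i$ is holomorphic at $u_i$. By \eqref{SR}, the expansion of $y_{\beta_i}$ at $u_i$ is obtained from the $i$-th component of $R^{-1}\Psi^{-1}y$ by the substitution
\begin{equation}\label{loc}
z^k\mapsto\sqrt{2\pi}\,(\gl-u_i)^{k-1/2}/\Gamma(k+\tfrac12).
\end{equation}
In particular, the $y_{\beta_i}$ determine $y$. Since $H[z^{\pm1}]$ has rank $N$ over $\C[\Lambda]$, the $\beta_i$ form a basis of $\h$. Irreducibility means that the graph with edges $(\beta_i|\beta_j)\neq0$ is connected.

Embed $\h$ in a non-degenerate quadratic space $V$ so that $\h^\perp$ is the radical of $\h$. The reflections act on $V$. If $G$ is finite then $V=\h$, because an invariant complement of the radical contains every $\beta_i$.

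Let $\N$ be the space of multivalued $V$-valued functions on $\C\setminus\{u_i\}$ that are equivariant under the monodromy and have moderate growth. We write $y_\alpha=(\alpha|y)$. Let $\M\subset\N$ consist of those $y$ for which $y_\alpha$ is holomorphic at $u_i$ whenever $\alpha\perp\beta_i$. For $\gamma\in\h^\perp$ and $y\in\M$, the function $y_\gamma$ is a polynomial.

Let $\sigma$ be the monodromy at infinity, and let $\N_0$ be the space of $\sigma$-equivariant finite sums of terms $\gl^{w-1}(\log\gl)^jv$. Such a term has weight $w$. Each $y\in\N$ has an expansion $\sum y^w$ at infinity with $y^w\in\N_0$. Let $\M_0$ be the span of the $y^w$ for $y\in\M$. We write $\Res$ for the coefficient of $\gl^{-1}$ at infinity.

\begin{lemma}\label{pi}
There are surjections $\pi:\M\to H[z^{\pm1}]$ and $\pi_0:\M_0\to H[z^{\pm1}]$ such that $(\pi y)_\alpha=y_\alpha$ for $\alpha\in\h$, $\pi_0(y^w)=(S^{-1}\pi y)^w$, and
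\[
B(\Lambda_0^n\pi_0y,\pi_0y')=\Res\gl^n(y|y'),\qquad n\geq0.
\]
If $G$ is finite, then $\M_0=\N_0$ and both maps are isomorphisms.
\end{lemma}
\begin{proof}
The elements of $\M$ with bounded pole order are the sections of an algebraic vector bundle on the affine line, and restriction from $V$ to $\h$ is a surjection of such bundles. Hence every function \eqref{ya} lifts to $\M$.

For $y\in\M$ define $\pi y\in H((z))$ by inverting \eqref{loc}. We have $\Gamma(\frac12+k)\Gamma(\frac12-k)=(-1)^k\pi$, and $R$ is symplectic. Therefore
\begin{equation}\label{B}
B(\pi y,\pi y')=\tfrac12\sum_i{\rm res}_{u_i}\,y_{\beta_i}y'_{\beta_i}\,d\gl=\Res(y|y').
\end{equation}
If $y'$ is a high derivative of a lift of $v\in H$, the right-hand side vanishes. So $\pi y$ is a Laurent polynomial.

The map $S^{-1}\pi$ intertwines $\pa_\gl\gl$ with $z^{-1}\Lambda_0$. Applying polynomials in this operator to $y$, we see that \eqref{B} holds for each pair of homogeneous components. The components of the vectors $S^{-1}\pi y'$ span $H[z^{\pm1}]$, and $B$ is non-degenerate. Thus $\pi_0$ is well defined and has the stated properties.

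If $G$ is finite, then $\sigma$ is a product of reflections in a basis of $V$, so it has no eigenvalue 1. Then $\N_0$ is a sum of simple $\C[\gl,\pa_\gl]$-modules, and the submodule $\M_0$ has full rank. Hence $\M_0=\N_0$, and injectivity follows from \eqref{B}.
\end{proof}

\subsection{The propagator}\label{prop}
Let $G$ be finite. The field $Y(\alpha,\gl)$ is the quantization of $y\mapsto(\pi_0^{-1}y)_\alpha(\gl)$. Its conjugate by $\widehat S$ is the expansion at infinity of the quantization $\widehat y_\alpha(\gl)$ of \eqref{ya}. The contraction of $\widehat y_\alpha(\gl)$ with $\widehat y_{\alpha'}(\mu)$ is $\sum_{k\geq0}(-1)^{k+1}(I^{(k+1)}_\alpha(\gl),I^{(-k)}_{\alpha'}(\mu))$. It equals
\begin{equation}\label{omega}
\omega_{\alpha\alpha'}(\gl,\mu)=\frac{\bigl(I^{(0)}_\alpha(\gl),(\frac{\gl+\mu}2-E\bullet+(\gl-\mu)\theta)I^{(0)}_{\alpha'}(\mu)\bigr)}{(\gl-\mu)^2}
\end{equation}
(cf.\ \cite{M}). Indeed, by \eqref{ode} the sum
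\[
(\gl-\mu)\sum_{k\geq0}(-1)^{k+1}(I^{(k+1)}_\alpha(\gl),I^{(-k-1)}_{\alpha'}(\mu))
\]
telescopes to $(I^{(0)}_\alpha(\gl),(\mu-E\bullet)I^{(0)}_{\alpha'}(\mu))$. It remains to divide by $\gl-\mu$ and differentiate in $\mu$. This computation is valid for expansions at $\gl=\infty$, and also for expansions at $\mu=u_i$ if $\alpha'=\beta_i$.

The function $\omega$ is symmetric and equivariant, with principal part $(\alpha|\alpha')/(\gl-\mu)^2$. The fields $Y(\alpha,\gl)$ have a homogeneous contraction $\omega_0$, given by the same formula with $E\bullet=0$. Hence they generate a $\sigma$-twisted representation of $\F$.

\section{Correlators of local fields}\label{s3}

\subsection{Definitions}
From now on $\F$ is the space of differential polynomials in the $y_\alpha$, $\alpha\in V$. It is graded by degree and by conformal weight. In the \emph{classical} version it is a commutative differential algebra. In the \emph{quantum} version, used only for finite $G$, it is the Heisenberg vertex algebra.

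Let $\F^\beta_\cl$ be the differential algebra generated by $y_\beta^2$ and the $y_\alpha$ with $\alpha\perp\beta$. With respect to the degree filtration, $\gr\F^\beta=\F^\beta_\cl$. Put $\W_\cl=\bigcap_{\beta\in\RR}\F^\beta_\cl$.

We work in two settings. In each there is a finite set of points $u$, with a subalgebra $\F^u$ attached to each of them.
\begin{enumerate}
\item[--] \emph{Global:} the points are the $u_i$, with $\F^{u_i}=\F^{\beta_i}$. Collections have $F_k\in\Sym^k\N$, and the propagator is $\omega$.
\item[--] \emph{Graded:} the only point is 0, with $\F^0=\W$. Collections have $F_k\in\Sym^k\N_0$, and the propagator is $\omega_0$.
\end{enumerate}
In the classical version we use $\F_\cl^{\beta_i}$ and $\W_\cl$ instead, and the propagator is zero.

A collection has \emph{correlators} $\langle a_1(\mu_1)\cdots a_r(\mu_r)\rangle$, $a_i\in\F$, defined by Wick's formula. The uncontracted factors are evaluated on $F_k$, and the principal part is removed from contractions inside one $a_i$. By the operator product expansion, the Laurent coefficients of a correlator along $\mu_a=\mu_b$ are correlators with fewer points and no larger total degree.

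A collection is \emph{regular} if its correlators have no pole along $\mu_i=u$ whenever $a_i\in\F^u$. Let $X_d\subset\Sym^d\N$ be the space of classically regular tensors. Equivalently, $F\in X_d$ if $F\in\Sym^d\M$ and the contraction of $F$ with $y_{\beta_i}(\gl)^2$ has no pole at $u_i$ for each $i$.

We have $\F=\C\oplus\C[\pa]\otimes\F^\circ$ for the following subspaces $\F^\circ$. In the quantum version $\F^\circ$ consists of the quasi-primary vectors. In the classical version it consists of the elements of positive degree killed by the derivation $\delta(\pa^ky)=k\pa^{k-1}y$; here we use that $[\delta,\pa]$ is the degree. In both cases the decomposition is compatible with the $\F^u$.

Let $U\subset\F^\circ$ be the part of conformal weight below some bound, which we increase when necessary. Let $J$ be the space of equivariant $U^*$-valued functions of moderate growth. It is a free module over $\C[\mu]$ localized at the points $u$. Let $J^\reg\subset J$ consist of the functions whose values on $U\cap\F^u$ are holomorphic at $u$, for each $u$. The $r$-point correlators on $U$ form an \emph{array} in
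\[
J^{\otimes r}[\varphi^{-1}],\qquad\varphi=\prod_{a<b}(\mu_a-\mu_b)^2 .
\]

A functional on collections has \emph{length at most $r$} if it is a sum $\sum_{s\leq r}K_s$, where $K_s$ is a symmetric linear functional of the $s$-point array. By Wick's formula and its inverse, this holds if and only if its restriction to each $F_k$ has length at most $r$ in the classical sense. A functional of order at most $d$ has length at most $d$.

A functional is \emph{elementary of length $r$} if it is a finite sum of linear functionals of the polar parts, along $\mu_i=u$, of $r$-point correlators with $a_i\in\F^u$. Elementary functionals vanish on regular collections.

\subsection{Gluing}
Partition the variables $\gl_1,\dots,\gl_k$ into $r$ blocks, and let $\mu_1,\dots,\mu_r$ be the averages of the blocks. Given $m$, for all large $n$ the Nullstellensatz provides a polynomial $e$ with three properties:
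\begin{enumerate}
\item[--] it is symmetric in each block;
\item[--] it is divisible by $(\gl_a-\gl_b)^m$ whenever $a$ and $b$ lie in different blocks;
\item[--] it is congruent to $\varphi^n$ modulo the $m$-th power of the ideal generated by the differences within the blocks.
\end{enumerate}
Let $F^1,\dots,F^r$ be symmetric tensors in the blocks, with classical one-point arrays $g_1,\dots,g_r$. Consider
\begin{equation}\label{glue}
\Sym(e\cdot F^1\otimes\cdots\otimes F^r).
\end{equation}
For $b\in\ker\delta$ the map $F\mapsto b(F)$ commutes with multiplication by the average of the variables. If $m$ is large compared with $U$, the terms in which two blocks share a point vanish. Hence the classical $r$-point array of \eqref{glue} is a non-zero multiple of $\varphi^n\Sym(g_1\otimes\cdots\otimes g_r)$, and its shorter arrays are zero.

\begin{lemma}\label{interp}
Given $U$ and $r$, for large $n$ every symmetric element of $\varphi^nJ^{\otimes r}$ is the $r$-point array of a collection whose shorter arrays vanish.
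\end{lemma}
\begin{proof}
On an affine variety, the sections of a bundle surject onto its jets along a subvariety. So every element of $J$ is a classical one-point array, and \eqref{glue} proves the classical statement.

Now consider collections whose shorter classical arrays vanish. By Wick's formula their shorter quantum arrays vanish too. The quantum $r$-point array is obtained from the classical one by an invertible constant map plus differential operators that strictly lower the total conformal weight. The coefficients of these operators have poles only at the points $u$ and on the diagonals. The inverse transformation has the same form, so it lowers the order of vanishing on the diagonals by a bounded amount.
\end{proof}

The same proof, with signs, applies to untwisted free fermions and polynomial arrays. It also applies if the fields are changed by terms of lower conformal weight with polynomial coefficients.

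\subsection{Reduction of the length}

\begin{lemma}\label{red}
Consider the classical version, or the quantum graded setting. Suppose that $K_r$ involves only total degrees at most $d$ and vanishes on $\varphi^n(J^\reg)^{\otimes r}$. Then $K_r$ is the sum of an elementary functional of length $r$ and a functional of length less than $r$, both involving only total degrees at most $d$.
\end{lemma}
\begin{proof}
In these cases the degree filtration of $U$ has a monodromy invariant splitting compatible with the $\F^u$. We may therefore work in one summand $J'=J_{k_1}\otimes\cdots\otimes J_{k_r}$ of $J^{\otimes r}$.

Let $Z'\subset J'[\varphi^{-1}]$ be the space of arrays with none of the forbidden poles. Since $\varphi$ does not vanish identically on $\mu_a=u$, the intersection $Z'\cap\varphi^nJ'$ lies in $\varphi^n(J^\reg)^{\otimes r}$. Hence $K_r=K'+K''$, where $K'$ vanishes on $Z'$ and $K''$ vanishes on $\varphi^nJ'$. The first functional is elementary.

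The space $\varphi^nJ'$ is the intersection, over $a<b$, of the spaces of arrays of order at least $2n$ along $\mu_a=\mu_b$. The pole orders of correlators on $U$ are bounded. So $K''$ is a sum of functionals of finitely many Laurent coefficients along the diagonals, and these are shorter correlators.
\end{proof}

Let $\mathcal C$ be a set of regular homogeneous collections in the graded setting. Consider the following condition.
\begin{enumerate}
\item[$(*)$] Whenever a homogeneous functional $\sum_{s\leq r}K_s$ vanishes on $\mathcal C$, the functional $K_r$ vanishes on $\varphi^n(J^\reg)^{\otimes r}$ for large $n$.
\end{enumerate}

\begin{corollary}\label{crit}
Assume $(*)$, and let a homogeneous functional of order at most $d$ vanish on $\mathcal C$. Then its symbol vanishes on every $F\in\Sym^d\N_0$ that is classically regular for $\gr\W$ (for $\W_\cl$ in the classical version).
\end{corollary}
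\begin{proof}
Apply Lemma \ref{red}, keep the components of the given weight, and use induction on $r$. The functional becomes a sum of elementary ones of total degree at most $d$. These vanish on $(0,\dots,0,F)$.
\end{proof}

\subsection{One-point arrays}
Fix $\beta$ and put $x=\gl-u$. Consider the functions
\[
y=\eta+(x-a)^{1/2}f\beta,
\]
where $f$ and $\eta$ are polynomials in $x$ and $a$, and $\eta$ takes values in $\beta^\perp$. We call the Taylor coefficients of $y^{\otimes k}$ at $a=0$ \emph{test tensors}. Their span is stable under multiplication by $\gl_1+\dots+\gl_k$.

\begin{lemma}\label{branch}
Let $b$ be a differential polynomial of degree $k$ with coefficients in $\C((x^{1/2}))$. If $b(F)$ has no negative powers of $x$ for every test tensor $F$, then $b\in\F_\cl^\beta[[x^{1/2}]]$.
\end{lemma}
\begin{proof}
Take $\eta$ and $f$ to be polynomials in $x-a$. Then $b(y)$ is a finite sum $\sum_\nu c_\nu(x)(x-a)^\nu$ with $\nu\in\frac12\Z$. The hypothesis gives $\sum_\nu\binom\nu nc_\nu x^\nu=O(x^n)$ for all $n$. For $\nu\notin\Z_{\geq0}$ the sequences $\binom\nu n$ are linearly independent on every range $n\geq n_0$. Hence $c_\nu=0$ for such $\nu$.

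So each coefficient $w$ of $b$, viewed as a series in $x^{1/2}$, takes polynomial values on all functions $\eta(x)+x^{1/2}f(x)\beta$. In particular $w$ is even in $y_\beta$. It is therefore a differential polynomial in $\eta$ and $q=y_\beta^2$, divided by a power of $q$. A genuine denominator would give a pole on a generic arc $q=xf^2$. Thus $w\in\F^\beta_\cl$.

Finally, suppose that the lowest term of $b$ is $x^jw$ with $j<0$. Then $w(y)$ vanishes at $x=0$ for all $a$. For $a\neq0$ the jet of $y$ at $x=0$ is arbitrary, so $w=0$.
\end{proof}

\begin{lemma}\label{clglue}
In the classical global setting, suppose that a functional $\sum_{s\leq r}K_s$ on $\Sym^d\N$ vanishes on $X_d$. Then $K_r$ vanishes on $\varphi^n(J^\reg)^{\otimes r}$ for large $n$.
\end{lemma}
\begin{proof}
If all the $F^a$ in \eqref{glue} are regular, then so is \eqref{glue}, because $e$ vanishes when two variables from different blocks coincide. So it suffices to show that the one-point arrays of $X_k$ exhaust the part $J^\reg_k$ of degree $k$.

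These arrays form a $\C[\mu]$-submodule of $J_k^\reg$ that contains all arrays vanishing to sufficiently high order at the $u_i$. Hence a functional on $J_k$ that kills it has the form $\sum_i{\rm res}_{u_i}b_i(g)d\gl$, where $b_i$ has formal Laurent coefficients. Multiplying by polynomials, we see that $b_i(F)$ has no pole at $u_i$ for $F\in X_k$.

Approximate the factors of a test tensor to high order at $u_i$ by elements of $\M$ that vanish to high order at the other points. The result lies in $X_k$. Lemma \ref{branch} and equivariance now give $b_i\in\F^{\beta_i}_\cl[[\gl-u_i]]$. So the functional kills $J^\reg_k$.
\end{proof}

\section{The $\W$-algebra of a reflection group}

Throughout this section $\RR$ is irreducible. Put $Q=(y|y)$.

\begin{lemma}\label{inv}
Let $G'\subset O(V)$ be an algebraic group that contains $G$, preserves $\h$, and acts on $\h$ through an infinite group. If $b\in\F^\beta_\cl$ for all $\beta\in G'\RR$, then $b$ is a differential polynomial in $Q$ and the $y_\gamma$ with $\gamma\in\h^\perp$.
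\end{lemma}
\begin{proof}
The vectors of $\h$ killed by ${\rm Lie}\,G'$ form a proper $G$-invariant subspace. By connectedness it does not contain $\beta=\beta_1$. Choose $X\in{\rm Lie}\,G'$ with $x=X\beta\neq0$, and note that $x\perp\beta$. The element $X'=X-s_\beta Xs_\beta$ of ${\rm Lie}\,G'$ is the map $y\mapsto(\beta|y)x-(x|y)\beta$. Therefore the plane $\Pi_1=\C\beta+\C x$ contains infinitely many pairwise non-proportional elements $e^{\tau X'}\beta$ of $G'\RR$.

If $(\beta_1|\beta_j)\neq0$, then $X'\beta_j$ is a non-zero vector of $\Pi_1$, and we can repeat the construction with $X'$ and $\beta_j$. We obtain such planes $\Pi_j\subset\h$ through all the $\beta_j$, connected by chains of non-zero intersections.

Let $n$ be the highest order of a derivative in $b$, and let $\xi$ be the gradient of $b$ with respect to $\pa^ny$. For $\beta\in G'\RR$, the polynomial $(\xi|\beta)$ is divisible by $y_\beta$. So the linear forms $(\xi|\cdot)$ and $(y|\cdot)$ on $\Pi_j$ are proportional when $y$ lies on any of infinitely many hyperplanes, and hence for all $y$. The ratios agree on intersecting planes. Thus $\xi\in\C y+\h^\perp$ at a generic point.

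For any $\beta\in G'\RR$, the algebra $\F^\beta_\cl$ is a polynomial ring in the derivatives of $Q$ and of the $y_\alpha$. Here $\alpha$ runs over a basis of $\beta^\perp$ containing a basis of $\h^\perp$. We have shown that, among the variables of order $n$, the element $b$ involves only $\pa^nQ$ and the $\pa^ny_\gamma$. Its coefficients with respect to these variables lie in $\F^\beta_\cl$, have lower order, and do not depend on $\beta$. We conclude by induction on $n$.
\end{proof}

If $G$ is infinite, the lemma applies to $\W_\cl$ with $G'$ the Zariski closure of $G$. For finite groups $\W_\cl$ contains all invariant polynomials, but in general they cannot be quantized.

\begin{proposition}\label{nonADE}
If $G$ is finite and $\RR$ is not a root system of type $ADE$, then $\gr\W$ is the differential algebra generated by $Q$.
\end{proposition}
\begin{proof}
There are $\beta,\beta'\in\RR$ with $c=(\beta|\beta')\notin\Z$. Let $a\in\W$, and let $b$ be its top part, of degree $d$. We view both as differential polynomials. By skew-symmetry, the equation ${e^\beta}_{(0)}a=0$ implies that for every polynomial $f$
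\begin{equation}\label{scr}
{\rm res}_{\gl=x}\,f(\gl)\,a\Bigl(y+\frac\beta{\gl-x}\Bigr)d\gl=(\pa_x+y_\beta(x))\,c_f(x),
\end{equation}
where $c_f$ is a differential polynomial in $f$ and $y$. The same holds for $\beta'$.

Fix $k\geq0$ and put $\gamma_0=\beta$, $\gamma_1=\dots=\gamma_k=\beta'$ and $\gamma=\beta+k\beta'$. Let $y(\gl)$ be a polynomial with $y_\gamma(0)=0$, $y_\gamma'(0)\neq0$ and $y_{\beta'}(0)\neq0$. Set
\begin{align*}
\Theta&=\prod_{i<l}(x_l-x_i)^{(\gamma_i|\gamma_l)}\exp\Bigl(\kappa^{-2}\sum_i\int_0^{x_i}y_{\gamma_i}d\gl\Bigr),\\
r_f&=\Res f(\gl)\,a\Bigl(\kappa^{-2}y+\sum_i\frac{\gamma_i}{\gl-x_i}\Bigr).
\end{align*}
Summing \eqref{scr} over the poles $x_i$, we get $\Theta r_f=\sum_i\pa_{x_i}(\Theta c_i)$, where the $c_i$ are rational functions with poles only on the diagonals.

Substitute $x_0=\kappa\xi$ and $x_i=x_0+\kappa^2s_i$ for $i\geq1$. Up to a constant factor,
\[
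\Theta=e^{y'_\gamma(0)\xi^2/2}\prod_{i\geq1}s_i^c\,e^{y_{\beta'}(0)s_i}\prod_{1\leq i<l}(s_i-s_l)^2\,(1+O(\kappa)),
\]
where the coefficients of the last factor are polynomials. Moreover,
\[
r_f=\kappa^{2-2d}\bigl(\Res f\cdot db_y[\gamma/\gl]+O(\kappa)\bigr),
\]
where $db_y$ is the linearization of $b$ at $y$.

Integrate the expansion in $\kappa$ term by term. For $\xi$ use a line on which the Gaussian decays, and for the $s_i$ use nested Hankel contours at positive distance from each other. Total derivatives integrate to zero. The integral of the leading term of $\Theta$ is a non-zero multiple of
\[
(e^{2\pi\sqrt{-1}c}-1)^k\det\bigl(\Gamma(c+1+i+l)\bigr)_{0\leq i,l<k}.
\]
The determinant equals $\prod_{i<k}i!\,\Gamma(c+1+i)$, so this number is not zero. Hence $db_y[\gamma/\gl]$ has no pole at 0. By continuity this holds whenever $y_\gamma(0)=0$.

Let $Xy=y_\beta\beta'-y_{\beta'}\beta$, and write $db_y[f\,Xy]=\sum_mb_mf^{(m)}$, where the $b_m$ are differential polynomials. If $y_\gamma(0)=0$, then $Xy(0)$ is proportional to $\gamma$, so $db_y[Xy/\gl]$ has no pole at 0. The last non-zero $b_m$ would therefore vanish on the infinitely many hyperplanes $y_{\beta+k\beta'}=0$. Hence all $b_m$ vanish, and $b$ is invariant under the group $e^{\tau X}$. Now apply Lemma \ref{inv} to the stabilizer of $b$.
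\end{proof}

\section{The Witten--Kontsevich $\tau$-function}

In this section $N=1$, $u_1=0$ and $S=R=1$. The global and graded settings then coincide, and $\W=\Vir$.

\begin{proposition}\label{point}
For every $F\in X_d$ there is a collection of $\D_{\rm pt}$ that begins with $(0,\dots,0,F)$.
\end{proposition}
\begin{proof}
Let $\mathcal C$ consist of the collections defined by the coefficients of single monomials. They are homogeneous by the dimension constraint and regular by the Virasoro constraints. By Corollary \ref{crit} and linear duality in each weight, it suffices to verify $(*)$.

We put $\eps=1$ and $\tau=\D_{\rm pt}$. A finite functional $v$ now defines a series at infinity whose homogeneous components lie in the span of $\mathcal C$. We call a functional on such series \emph{continuous} if it vanishes in all sufficiently negative weights.

\emph{Step 1. A continuous functional that vanishes on the one-point arrays of $\tau$ vanishes on $J^\reg$.}
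Such a functional is an operator $\Res Y(b(\gl),\gl)$ that annihilates $\tau$. As in Section \ref{form}, we may assume that it is homogeneous. Its symbol vanishes on the genus-0 cone $\bigcup_ae^{-a/z}z\C[z]$, which consists of the functions $(\gl-a)^{1/2}f(\gl)$. So the symbol vanishes on all test tensors.

Modulo total derivatives the symbol is $\Res\bar b$, where $\bar b$ has coefficients in $\ker\delta$. Multiplying test tensors by powers of $\sum\gl_a$, we see that $\bar b(F)$ is a polynomial. By Lemma \ref{branch}, $\bar b\in\F^\beta_\cl[\gl]$. We can therefore lower the order by subtracting modes $w_{(n)}$ with $w\in\Vir$ and $n\geq0$. By induction the operator is a combination of such modes, and these vanish on $J^\reg$.

\emph{Step 2. Given $U$ and $r$, the following holds for large $n$. If $g_1,\dots,g_r$ are one-point arrays of $\tau$, then some $v$ has the $r$-point array $\varphi^n\Sym(g_1\otimes\cdots\otimes g_r)$ and vanishing shorter arrays.}

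We use the Boson--Fermion correspondence in the variable $\zeta=\gl^{1/2}$. Let $\psi=(\psi_+,\psi_-)^T$ and $\psi^*=(\psi_+^*,\psi_-^*)$ be the KP fermions on the two branches of $\zeta$. We write them as half-differentials in $\gl$ and multiply them by the exponentials that produce the dilaton shift. They have the operator products of two pairs of free fermions. Let $\mathcal V$ be the corresponding vertex superalgebra, on which $GL_2$ acts. The subalgebra $\F\subset\mathcal V$ is generated by $\psi_+\psi_+^*-\psi_-\psi_-^*$ and is fixed by the diagonal torus. Its quasi-primary vectors are quasi-primary in $\mathcal V$.

By \cite{Ko} and \cite{KS}, the point of the Sato Grassmannian defined by $\tau$ lies in the big cell. In the present normalization it is stable under $\gl$ and $\pa_\gl$. So it is a free $\C[\gl]$-module of rank 2 with a polynomial connection. A basis gives a matrix $\Phi(\gl)$ such that $\Phi'\Phi^{-1}$ is polynomial, the fields $\chi=\Phi\psi$ and $\chi^*=\psi^*\Phi^{-1}$ are untwisted free fermions, and $\chi(\gl)\tau$ and $\chi^*(\gl)\tau$ are regular at $\gl=0$.

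Choose the basis with leading terms $1$ and $\zeta$. Apply to $\tau$ the monomials in the creation modes of $\chi$ and $\chi^*$. The terms of lowest energy of these vectors form a basis of the fermionic Fock space. Hence the dual basis consists of finite functionals. In other words, every finitely supported collection of polynomial normally ordered correlators of $\chi$ and $\chi^*$ comes from some $v$.

For $b\in\mathcal V$, the field $Y(b,\mu)$ is obtained from $\psi(\mu+x)$ and $\psi^*(\mu+x)$ by point splitting at $x=0$. Define $Y'(b,\mu)$ in the same way from
\[
\Phi(\mu)\Phi(\mu+x)^{-1}\chi(\mu+x)\quad\text{and}\quad\chi^*(\mu+x)\Phi(\mu+x)\Phi(\mu)^{-1}.
\]
The Taylor coefficients in $x$ of these matrices are polynomial in $\mu$. So $Y'(b,\mu)$ is the normally ordered polynomial $b$ in $\chi,\chi^*$, plus terms of lower conformal weight with polynomial coefficients.

Let $g_i$ come from a functional $v_i$ of charge zero. Then $g_i'(b)=v_i(Y'(b,\mu)\tau)$ is a polynomial array on the quasi-primary vectors of $\mathcal V$. By the fermionic form of Lemma \ref{interp}, there is a $v$ whose $r$-point array for $Y'$ is $\varphi^n\Sym(g'_1\otimes\cdots\otimes g'_r)$ and whose shorter arrays vanish.

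Finally, $Y(b,\mu)=Y'(A_\mu b,\mu)$, where $A_\mu$ is the automorphism of $\mathcal V$ defined by $\Phi(\mu)\in GL_2$. It preserves conformal weights and quasi-primary vectors, and its exponential factors act trivially on $\F$. Applying $A_{\mu_i}$ at each point proves Step 2.

Now let a homogeneous functional $\sum_{s\leq r}K_s$ vanish on $\mathcal C$. By Step 2, $K_r(\varphi^ng_1\otimes\cdots\otimes g_r)=0$ for all one-point arrays $g_i$ of $\tau$. This expression is continuous in each $g_i$, because $K_r$ is homogeneous. By Step 1 we may replace the $g_i$, one at a time, by arbitrary elements of $J^\reg$. This is $(*)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We pass first from the point to the ancestor potential $\A$, and then from the points $u_i$ to infinity.

\subsection{From the point to the ancestors}

\begin{proposition}\label{transfer}
If an operator of order at most $d$, not necessarily homogeneous, annihilates $\A$, then its symbol vanishes on $\pi X_d$.
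\end{proposition}
\begin{proof}
Let $X_d^Z\subset\Sym^d\C^N[z^{\pm1}]$ be the space of tensors that satisfy the conditions defining $X_d$ for each of the $N$ factors of $Z$. It is spanned by products of such tensors for the separate factors.

The coefficient of a monomial in $Z$ gives a sum of products of collections of the factors, one for each way of distributing the power of $\eps$. These products have different weights for the $N$ operators $L_0$. Composing the functional with these operators, which annihilate $Z$, separates the products. So by Proposition \ref{point} every $F\in X^Z_d$ occurs in a collection $(0,\dots,0,F,\dots)$ of $Z$.

Call an operator \emph{bounded} if it contains only finitely many of the variables $q_k$; it may contain infinitely many derivatives. We claim that for all $d$ and $p$ there is a number $\nu=\nu(d,p)$ with the following property. If $P$ is bounded of order at most $d$ and $PZ\equiv0$ modulo height greater than $\nu$, then the symbol of $P$ vanishes on the tensors in $X_d^Z$ with poles of order at most $p$ in $z$.

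We argue by induction on $d$, the case $d=0$ being clear. Put $\nu'=\nu(d-1,p)$. Choose $m>p$ such that $Z$ modulo height greater than $\nu'+4d$ is independent of $t_k$ for $k\geq m$. For such $k$ and for $\nu\geq\nu'$, the induction hypothesis applies to $[\eps\pa_{q_k^i},P]$. So the symbol of $P$ vanishes on the products of $z^ke_i$ with the tensors in $X^Z_{d-1}$ of pole order at most $p$.

The conditions defining $X_d^Z$ pair $z^a$ with $z^b$ only when $a+b\leq0$. Hence these products span our space modulo the finite-dimensional subspace of tensors with all exponents less than $m$. A basis of that subspace is realized by finitely many finite functionals. It is enough to take $\nu$ larger than all the heights that they involve. The claim is proved.

Now let $P\A=0$, and let $F\in\pi X_d$ have poles of order at most $p$. Choose $m>p+1$ larger than all exponents in $F$, and such that $\A$ modulo height greater than $\nu+4d$ is independent of $t_k$ for $k\geq m$. Delete from $P$ all terms that contain some $q_k$ with $k\geq m$. The resulting bounded operator $P_m$ satisfies $P_m\A\equiv0$ modulo height greater than $\nu$. Its symbol agrees with that of $P$ on $F$.

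The conjugate $(\widehat\Psi\widehat R)^{-1}P_m\widehat\Psi\widehat R$ is bounded and satisfies the hypothesis of the claim. Its symbol depends only on $y$ modulo $z^m$. By \eqref{loc}, the truncation of $R^{-1}\Psi^{-1}F$ modulo $z^m$ lies in $X^Z_d$. So the symbol of $P$ vanishes on $F$.
\end{proof}

\subsection{From the critical values to infinity}

\begin{lemma}\label{dense}
In either version, let $K_r$ be a homogeneous functional on graded arrays. Suppose that it vanishes on the expansions at infinity of the global space $\varphi^n(J^\reg)^{\otimes r}$. Then it vanishes on the graded space $\varphi^n(J^\reg)^{\otimes r}$.
\end{lemma}
\begin{proof}
Changing one factor at a time, it suffices to treat a continuous functional $g\mapsto\Res b(g)$, where $b$ is an equivariant $U$-valued series at infinity. The global $J^\reg$ is a $\C[\mu]$-module, so $b(g)$ is a polynomial for each $g$ in it. This module has full rank. Hence $b$ continues to an equivariant function of moderate growth on $\C\setminus\{u_i\}$.

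Approach $u_i$ along any path, with reflection vector $\beta$. There $g$ may have arbitrary poles, except on $U\cap\F^\beta$, where it may have an arbitrary holomorphic jet. Therefore $b$ takes values in $\F^\beta$ and is holomorphic at $u_i$. By analytic continuation $b$ takes values in $\W$ everywhere (in $\W_\cl$ in the classical version). It is then single-valued and polynomial, so the functional vanishes on the graded $J^\reg$.
\end{proof}

Let $P$ be homogeneous of order at most $d$ with $P\D=0$, and let $K$ be its symbol. In the next two subsections we prove the following statement.
\begin{enumerate}
\item[$(**)$] $K$ vanishes on every $F\in\Sym^dH[z^{\pm1}]$ whose contractions with the symbols of all the $W_{j,n}$ are zero.
\end{enumerate}

\subsection{Infinite monodromy}
Here a) is Givental's theorem, and we use the classical version. Extend $\pi_0$ to a weight-preserving linear map on $\N_0$. Let $\mathcal C$ consist of the homogeneous components of the elements of $X_d$. They are regular, because a correlator that is single-valued and has no poles in one variable is a polynomial in that variable.

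By Proposition \ref{transfer} applied to $\widehat SP\widehat S^{-1}$, the functional $K\circ\pi_0$ vanishes on $\mathcal C$. Condition $(*)$ follows from Lemmas \ref{clglue} and \ref{dense}. By Corollary \ref{crit}, $K\circ\pi_0$ vanishes on all tensors that are regular for $\W_\cl$.

Given $F$ as in $(**)$, lift it to $\Sym^d\M_0$ by a linear section of $\pi_0$. By Lemma \ref{pi}, the contraction of the lift with $Q(\gl)$ is polynomial in $\gl$. So are its contractions with $y_\gamma(\gl)$ for $\gamma\in\h^\perp$. By Lemma \ref{inv}, these fields generate $\W_\cl$. Hence the lift is regular, and $K(F)=0$.

\subsection{Finite monodromy}
We use the quantum version and identify $\M$ with $H[z^{\pm1}]$.

First we show that the collections of $\A$ are regular. By \eqref{loc}, the expansion of $\widehat y_{\beta_i}(\mu)$ at $u_i$ is the conjugate by $\widehat\Psi\widehat R$ of the Heisenberg field of the $i$-th factor of $Z$. Formula \eqref{omega} holds for this expansion. So the expansion of a correlator at $\mu=u_i$, for a field $a(\mu)$ with $a\in\F(\C\beta_i)$, is computed by letting the conjugate of the local field act first on $\A$. For $a\in\Vir_{\beta_i}$ there is no pole, by the Virasoro constraints for $\D_{\rm pt}$. The fields $y_\alpha$ with $\alpha\perp\beta_i$ have no pole at $u_i$ either. Point splitting then gives regularity for all of $\F^{\beta_i}$.

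In particular, the one-point correlators of every $w\in\W$ are polynomials. Conjugating by $\widehat S$, we obtain a).

Expand a global collection at infinity and change the propagator from $\omega$ to $\omega_0$. On the collections of $\A$ this is the change of normal ordering caused by $\widehat S$. The result is a series of homogeneous graded collections, whose correlators are the homogeneous components of the original ones. Let $\mathcal C$ consist of these components for the collections of $\A$. They are regular, since a correlator with a field from $\W$, multiplied by a power of $\varphi$, is polynomial in the corresponding variable. A homogeneous operator vanishes on $\mathcal C$ if and only if it annihilates $\D$.

To verify $(*)$, let $\sum_{s\leq r}K_s$ be such an operator. Regard it as a functional of length at most $r$ on global collections. It vanishes on the collections of $\A$. We claim that every functional with these two properties is a sum of global elementary functionals of length at most $r$.

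Let $k$ be its order. Its symbol has length at most $r$ and vanishes on $X_k$ by Proposition \ref{transfer}. By Lemmas \ref{clglue} and \ref{red} and induction on the length, the symbol is a sum of classical elementary functionals of length at most $r$. Each of these is the symbol of a quantum elementary functional of the same length. To construct it, replace the field from $\F_\cl^{\beta_i}$ by a field from $\F^{\beta_i}$ with the same top part, and extend the functional of the polar parts to arrays with poles on the diagonals. Subtracting these functionals lowers the order and preserves both properties. The claim follows by induction on $k$.

Enlarge $U$ so that it accounts for all the fields that were used. By Lemma \ref{interp}, for large $n$ every symmetric element of the global space $\varphi^n(J^\reg)^{\otimes r}$ is the $r$-point array of a collection with vanishing shorter arrays. All our elementary functionals vanish on this collection. Hence $K_r$ vanishes on that space, and Lemma \ref{dense} gives $(*)$.

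By Corollary \ref{crit}, $K$ vanishes on all tensors that are regular for $\gr\W$. In type $ADE$ this differential algebra is generated by the top parts of the $w_j$. Otherwise it is generated by $Q$, by Proposition \ref{nonADE}. A tensor that is regular for the generators is regular for their derivatives and products. This proves $(**)$.

\subsection{End of the proof}
By $(**)$, the functional $K$ factors through the contraction map
\[
\Sym^dH[z^{\pm1}]\longrightarrow\bigoplus_{j,n}\Sym^{d-d_j}H[z^{\pm1}].
\]
Taking homogeneous components, we can write $K=\sum c_{j,n}\overline W_{j,n}$. Here $\overline W_{j,n}$ is the symbol of $W_{j,n}$, and $c_{j,n}$ is homogeneous of degree $d-d_j$.

Let $C_{j,n}$ be the normally ordered quantization of $c_{j,n}$. The real part of its weight tends to $+\infty$ with $n$. So each of its monomials contains a variable $q_k$ whose index tends to infinity with $n$. Hence every monomial occurs in only finitely many of the products $C_{j,n}W_{j,n}$.

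The operator $P-\sum C_{j,n}W_{j,n}$ is homogeneous, has order less than $d$, and annihilates $\D$ by a). Induction on $d$ gives the required expression for $P$. The converse follows from a). Theorem \ref{t1} is proved.\qed

\subsection{Fano manifolds}\label{fano}
It remains to prove Corollary \ref{c1}, c). Here $z^{-1}\Lambda_0=z\pa_z+\frac12-\theta+\rho/z$, where $\rho\neq0$ is the cup product with the first Chern class. This operator is not diagonalizable, so $G$ is infinite by Lemma \ref{pi}.

Suppose that the $\beta_i$ split into two orthogonal sets, and let $e$ be the diagonal projector onto one of them. Then $V$ and $\M$ can be split accordingly. Hence $p(z)=\Psi ReR^{-1}\Psi^{-1}$ preserves $H[z^{\pm1}]$ and is a polynomial. It commutes with $\Lambda$, so the series $S^{-1}pS=\sum p_kz^k$ satisfies $[\theta,p_k]=kp_k$ and $[\rho,p_k]=0$.

For $k>0$ the operator $p_k$ lowers the cohomological degree, so it vanishes by the hard Lefschetz theorem. Thus $p$ is constant and commutes with $\theta$. It therefore maps the unity to a multiple of itself. But this image is the sum of the idempotents selected by $e$, so $e$ is 0 or 1. Hence $\T$ is irreducible, and Theorem \ref{t1} applies.\qed

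\end{document}
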